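# MULTIPROCESS ANTITHETIC COUPLING AND THE SHYNESS OF REFLECTED BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

A coupling of two Markov processes is *shy* if it can keep them a positive distance apart forever. Reflected Brownian motions in a bounded convex domain are known to have no shy coupling that is co-adapted. Bramson, Burdzy and Kendall asked what happens without this restriction. We show that the obstruction then disappears. In every bounded Lipschitz domain of dimension $d\ge2$, any number $k$ of reflected Brownian motions with distinct starting points can be coupled so that, with probability 1, all mutual distances stay above a deterministic $\varepsilon>0$ at all times. The coupling needs to look ahead only by an arbitrarily short time $\tau$. At positive multiples of $\tau$ the spacing is of order $k^{-1/d}$, which is best possible. The proof uses, in one step, stratification as in the $k$-process antithetic coupling of Craiu and Meng, and it applies to every Feller diffusion with two-sided Gaussian bounds.

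**1. Paired shy coupling.** Let $X$ and $Y$ be reflected Brownian motions in a bounded domain $D\subset\mathbf R^d$, defined on one probability space. Most couplings are designed to bring $X$ and $Y$ together. Benjamini, Burdzy and Chen (2007) studied the opposite aim. They called a coupling *shy* if, for some starting points and some $\varepsilon>0$,

$$
P(|X_t-Y_t|\ge\varepsilon\text{ for all }t\ge0)>0. \tag{1.1}
$$

The basic example is the antithetic pair $\{X,-X\}$ in an annulus. In a disk this pair fails, because $X$ comes arbitrarily close to the center. In an interval every coupling fails, because $X$ visits both ends and so must meet $Y$.

The existing theory concerns *co-adapted* couplings, in which each process remains a reflected Brownian motion given the joint past at any time. Its main results are negative. Benjamini, Burdzy and Chen (2007) ruled out Markovian shy couplings in smooth, strictly convex planar domains. Kendall (2009) ruled out co-adapted ones in all bounded convex planar domains and in many convex domains of higher dimension. Bramson, Burdzy and Kendall (2013) did so for bounded CAT(0) domains satisfying uniform exterior sphere and interior cone conditions. This class contains every bounded convex domain and every smooth, bounded, simply connected planar domain. Their sequel [Bramson, Burdzy and Kendall (2014)] extends the result to regular star-shaped domains, among others.

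Nothing in (1.1) refers to a filtration. In their closing questions, Bramson, Burdzy and Kendall (2013) ask whether the picture changes when arbitrary couplings are allowed. We show that it changes completely: *a bounded Lipschitz domain supports a shy coupling if and only if $d\ge2$.* Moreover, the probability in (1.1) can be made 1, and the pair can be replaced by $k$ processes.

Our construction takes its $k$-process setting and its endpoint stratification from the scheme that Craiu and Meng (2005) developed for Markov chain Monte Carlo. They run $k$ chains in parallel and make the $k$ updates at each step antithetic, leaving the law of each chain intact. Their preferred generator is Latin hypercube sampling [McKay, Beckman and Conover (1979)], in which a random permutation hands a different stratum to each chain. They iterate it, so that a constraint met only approximately after one round is met exactly in the limit. Here the update is a whole path segment and the constraint is separation. A random assignment of strata separates the endpoints, and an iterated Latin square rearrangement separates the paths. We do not need their monotonicity assumptions.

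The closest earlier argument that we know is that of Benjamini and Kozma (2024), who couple two random walks in $\mathbf Z^4$ to have disjoint traces with positive probability. They show that paths which are hard to avoid are rare, and then apply Hall's marriage theorem. We rely on the same principle. However, the marriage theorem handles only two margins, and our Theorem 2 takes its place for general $k$. A related problem for many walkers on finite graphs was studied by Angel, Holroyd, Martin, Wilson and Winkler (2013).

Section 2 states the result and illustrates it with convex domains. Section 3 develops the two antithetic devices, and Section 4 applies them to diffusion paths. The analytic estimates are proved in the Appendix.

**2. $k$-process shy coupling and illustration.**

2.1. *Setting and main result.* Throughout, $D\subset\mathbf R^d$ is a bounded, connected, open set with Lipschitz boundary, and $d\ge2$. We write $B(x,r)$ for an open ball and $|A|$ for Lebesgue measure. The Lipschitz condition gives $c_D>0$ such that

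$$
|D\cap B(x,r)|\ge c_Dr^d,\qquad x\in\bar D,\ 0<r\le1. \tag{2.1}
$$

Let $\{P_x,\ x\in\bar D\}$ be the laws of a conservative Feller process on $\bar D$ with continuous paths. We assume that it has transition densities, and that for each $T<\infty$ there is $C\ge1$ with

$$
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)} \tag{2.2}
$$

for $x\in\bar D$, $y\in D$ and $0<t\le T$. Reflected Brownian motion in a bounded Lipschitz domain has these properties [Bass and Hsu (1991) and Gyrya and Saloff-Coste (2011)]. We use no other facts about the process.

DEFINITION 1. A coupling $\mathcal X_t=(X^{(1)}_t,\ldots,X^{(k)}_t)$ has *look-ahead* $\tau$ if, for every $i$ and every integer $n\ge0$, the conditional law of $\{X^{(i)}_{n\tau+t},\ t\ge0\}$ given $\{\mathcal X_s,\ s\le n\tau\}$ is $P_{X^{(i)}_{n\tau}}$.

A co-adapted coupling has this property for all $\tau>0$ simultaneously. Let

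$$
S_\delta=\{x\in\bar D^k:|x_i-x_j|\ge\delta\text{ for all }i\ne j\}.
$$

THEOREM 1. *For every $\tau>0$ there is $c>0$ with the following property. For every $k\ge2$ and $0<\delta\le ck^{-1/d}$, there is $\varepsilon>0$ such that, for each $x\in S_\delta$, the laws $P_{x_1},\ldots,P_{x_k}$ have a coupling with look-ahead $\tau$ under which, almost surely:*

(i) $\mathcal X_t\in S_\varepsilon$ *for all* $t\ge0$;

(ii) $\mathcal X_{n\tau}\in S_{ck^{-1/d}}$ *for all integers* $n\ge1$.

The order $k^{-1/d}$ in (ii) cannot be improved, because $k$ disjoint balls of radius $s$ with centers in $\bar D$ force $ks^d$ to be bounded.

2.2. *One update of the coupling.* A linear change of time preserves our assumptions, so in the proof we take $\tau=1$. We fix $C$ so that (2.2) holds with $T=2$. Starting from $x\in S_\delta$, one update has two steps.

1. Divide $D$ into small cells. Draw well-separated cells $Q_1,\ldots,Q_k$ so that $Q_i$ is distributed as the cell containing $X_1$ under $P_{x_i}$.
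2. Given these cells, draw $k$ paths on $[0,1]$ that stay $\varepsilon$ apart, the $i$th having law $P_{x_i}(\,\cdot\mid X_1\in Q_i)$.

The difficulty lies in step 2. Independent paths are separated with high probability, but any fixed chance of failure is fatal over infinitely many updates. Rejecting the failures would change the marginal laws. In particular, it would penalize the rare paths that sweep rapidly through the domain, and these must keep exactly their prescribed probability.

2.3. *An illustration with convex domains.* Bramson, Burdzy and Kendall (2013) conjectured that a domain supporting a shy co-adapted coupling must support one given by a rigid motion. The analogue for general couplings is false, as part (i) below shows. Part (ii) shows that $\varepsilon$ in Theorem 1 has to depend on $\tau$.

COROLLARY 1. *Consider reflected Brownian motion in a bounded convex domain of dimension $d\ge2$.*

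(i) *Shy couplings exist, but none has the form $Y_t=F(X_t)$ with $F:\bar D\to\bar D$ continuous.*

(ii) *For two fixed distinct starting points, the supremum of the almost sure separations attainable with look-ahead $\tau$ is positive, and it tends to $0$ as $\tau\to0$.*

PROOF. Existence and positivity follow from Theorem 1. A continuous $F$ has a fixed point by Brouwer's theorem. By (2.2), $X$ almost surely visits every neighborhood of that point, which proves (i).

For (ii), suppose that couplings with look-ahead $\tau_n\to0$ all attain the same $\varepsilon>0$. Their margins are fixed, so a subsequence converges weakly, and the limit also attains $\varepsilon$. Fix $s,t\ge0$ and let $s_n$ be the first multiple of $\tau_n$ after $s$. Let $\Phi$ be a bounded continuous functional of the two paths on $[0,s]$, and let $f\in C(\bar D)$. Under the $n$th coupling,

$$
\mathrm E[\Phi\,f(X_{s_n+t})]=\mathrm E\Big[\Phi\int p_t(X_{s_n},y)f(y)\,dy\Big],
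$$

and likewise for $Y$. By path continuity and the Feller property, these identities hold for the limit with $s$ in place of $s_n$. The limit is therefore shy and co-adapted, contrary to the theorem of Bramson, Burdzy and Kendall (2013) quoted in Section 1. □

**3. A foundation for exact antithetic coupling.**

3.1. *Stratifying the endpoints.* For a mesh $h>0$, a *cell* is a nonempty set of the form

$$
D\cap\prod_{l=1}^d\big(hn_l,\,h(n_l+1)\big),\qquad n\in\mathbf Z^d.
$$

The cells are open and finite in number, and they cover $D$ up to a null set.

PROPOSITION 1. *There is $c\in(0,1]$ such that the following holds for every $k\ge2$, with $h=ck^{-1/d}$. For each $x\in\bar D^k$ there are random cells $Q_1,\ldots,Q_k$, at mutual distances at least $h$, such that*

$$
P(Q_i=Q)=P_{x_i}(X_1\in Q)\qquad\text{for all }i\text{ and }Q.
$$

*Their joint law can be chosen as a Borel function of $x$.*

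PROOF. We use shifted grids, as in Hochbaum and Maass (1985). Fix an integer $m\ge2d$. For $s\in\{0,\ldots,m-1\}$, let *corridor $s$* consist of the cells with $n_l\equiv s\pmod m$ for some $l$. Each cell belongs to at most $d$ corridors. If $D$ lies in an axis-parallel cube of side $L$, then each corridor has volume at most $dL^{d-1}(L/m+2h)$. Choose $m$, and then $c$, so that

$$
CdL^{d-1}(L/m+2c)\le\tfrac12\qquad\text{and}\qquad Cm^{d+1}c^d\le1. \tag{3.1}
$$

Let $\nu_i(Q)=P_{x_i}(X_1\in Q)$. Since $p_1\le C$, every corridor has $\nu_i$-probability at most $1/2$.

We first couple a uniform shift $s$ with a cell of law $\nu_i$ so that the cell is outside corridor $s$. By the weighted marriage theorem, it suffices to check that for each nonempty set $A$ of shifts, the cells allowed by some $s\in A$ have probability at least $\#A/m$. If $\#A>d$, every cell is allowed. Otherwise the probability is at least $1/2\ge d/m$. Hence

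$$
\nu_i=\frac1m\sum_s\nu_{i,s},
$$

where $\nu_{i,s}$ is a probability law that avoids corridor $s$. In particular, $\nu_{i,s}\le m\nu_i$.

Now draw one uniform shift $s$ for all $k$ processes. The cells outside corridor $s$ fall into *strata*, each contained in a cube of side $(m-1)h$. Distinct strata are at distance at least $h$. By (3.1), each stratum $R$ satisfies

$$
\sum_{i=1}^k\nu_{i,s}(R)\le kmC(mh)^d\le1.
$$

The matrix $(\nu_{i,s}(R))_{i,R}$ thus has row sums 1 and column sums at most 1. By the Birkhoff–von Neumann theorem it is a mixture of matrices of injections. We can therefore draw distinct strata $R_1,\ldots,R_k$ with these marginal laws, and then draw $Q_i$ from $\nu_{i,s}(\,\cdot\mid R_i)$.

Finally, the required joint law is a nonnegative solution of a fixed finite linear system whose right-hand side is Borel in $x$. Taking the first basic feasible solution, in a fixed ordering of the bases, gives a Borel choice. □

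3.2. *Iterative Latin rearrangement.* Let $\mu=\mu_1\otimes\cdots\otimes\mu_k$ be any product of probability measures, and let $G$ be a measurable set of acceptable rows $\omega=(\omega_1,\ldots,\omega_k)$. In this subsection, $\mathrm E$ denotes integration against $\mu$, and $\mathrm E[\,\cdot\mid\omega_i]$ denotes integration over all coordinates except the $i$th. Put

$$
z_i(\omega_i)=\mathrm E[\mathbf 1_G\mid\omega_i].
$$

The idea is to recycle a failed row. We place it above $k-1$ fresh independent rows and shift the $i$th column cyclically by $i$ places. No column gains or loses an entry, and each new row contains exactly one entry of the failed row. We keep the new rows that lie in $G$ and treat the others in the same way. Recursion (3.3) below records the expected density of the rows produced, and the theorem gives a condition for its convergence.

THEOREM 2. *Suppose that*

$$
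U\equiv\sum_{i=1}^k\int\Big(\frac1{z_i}-1\Big)\,d\mu_i<\frac1{k-1}. \tag{3.2}
$$

*Then there is a probability measure concentrated on $G$ with margins $\mu_1,\ldots,\mu_k$.*

PROOF. Start with $\psi_{i,0}=0$ and define

$$
H_n(\omega)=1+\sum_{i=1}^k\psi_{i,n}(\omega_i),\qquad
\psi_{i,n+1}=\mathrm E[\mathbf 1_{G^c}H_n\mid\omega_i]. \tag{3.3}
$$

By induction, each $\psi_{i,n}$ is bounded and nonnegative, and $\psi_{i,n}\le\psi_{i,n+1}$. The mean $\alpha_n=\mathrm E\psi_{i,n}$ does not depend on $i$. Dropping the indicator from the terms with $j\ne i$ gives

$$
\psi_{i,n}\le\psi_{i,n+1}\le(1-z_i)(1+\psi_{i,n})+(k-1)\alpha_n.
$$

After rearrangement, this says that

$$
z_i(1+\psi_{i,n})\le1+(k-1)\alpha_n. \tag{3.4}
$$

Since $H_n\le\sum_i(1+\psi_{i,n})$, it follows from (3.4) that

$$
\alpha_{n+1}=\mathrm E[\mathbf 1_{G^c}H_n]\le\sum_i\mathrm E[(1-z_i)(1+\psi_{i,n})]\le U\{1+(k-1)\alpha_n\}.
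$$

By (3.2), $\alpha_n$ increases to a limit $\alpha\le U/\{1-(k-1)U\}$. By monotone convergence, the limits $\psi_i$ and $H$ are integrable and satisfy $\psi_i=\mathrm E[\mathbf 1_{G^c}H\mid\omega_i]$. Therefore, almost surely,

$$
\mathrm E[\mathbf 1_GH\mid\omega_i]=\{1+\psi_i+(k-1)\alpha\}-\psi_i=1+(k-1)\alpha.
$$

The required measure is thus

$$
\frac{\mathbf 1_GH}{1+(k-1)\alpha}\,d\mu. \tag{3.5}
$$

□

If the $\mu_i$ depend measurably on a parameter, then so does (3.5), because it is built from integrals and monotone limits.

**4. Generating separated paths.** To verify (3.2) we need two facts: $z_i$ is usually close to 1, and $1/z_i$ is uniformly integrable.

4.1. *Consequences of the Gaussian bounds.* The first fact comes from the following estimate, proved in Appendix A.1.

PROPOSITION 2. *For $0<\delta\le1$ there is $C_\delta<\infty$ such that independent copies $X$ and $Y$, started at least $\delta$ apart, satisfy*

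$$
P\Big(\min_{t\le1}|X_t-Y_t|\le\varepsilon\Big)\le\frac{C_\delta}{\log(1/\varepsilon)},\qquad0<\varepsilon\le\delta/2.
$$

For the second fact we measure both the rarity of a path and the cost of avoiding it by the energy $\mathcal E(f)=\int|\dot f(t)|^2\,dt$. Let $\sigma_r$ be the first time a path is at distance $r$ from its starting point.

For a continuous path $\gamma$ on $[0,1]$, set $T_0=0$, and let $T_{n+1}$ be the first time after $T_n$ at which $|\gamma(t)-\gamma(T_n)|=r$. Let $\gamma^{[r]}$ interpolate $\gamma$ linearly between those $T_n$ that lie in $[0,1]$, and remain constant after the last of them. Then

$$
|\gamma(t)-\gamma^{[r]}(t)|\le2r,\qquad0\le t\le1. \tag{4.1}
$$

The next estimates are of a standard kind and are proved in Appendix A.2. What matters is that the constants do not depend on $r$.

PROPOSITION 3. *There are $\kappa\in(0,1/2)$, $\lambda>0$ and $K<\infty$, depending only on $C$ and $d$, such that the following hold for all $x\in\bar D$ and $0<r\le1$.*

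(i) $\mathrm E_x[\exp(2\lambda r^2/\sigma_r);\,\sigma_r\le1]\le K$.

(ii) $\sup_{y\in\bar D}\mathrm E_y\exp\{\lambda\mathcal E(X^{[r]})\}<\infty$.

(iii) *If $0<t\le\kappa^2r^2$, $0<\rho\le\kappa r$ and $A\subset D\cap B(x,\rho)$ is Borel, then*

$$
P_x(\sigma_r>t,\ X_t\in A)\ge(2C)^{-1}|A|\,t^{-d/2}e^{-C\rho^2/t}.
$$

(iv) *Let $0\le s<1$, and let $f:[s,1]\to D$ be Lipschitz, with $B(f(t),2r)\subset D$ for all $t$ and $|x-f(s)|<\kappa r/3$. Then*

$$
P_x\big(|X_{t-s}-f(t)|<2r\text{ for all }t\in[s,1]\big)\ge\exp\{-K(\mathcal E(f)+r^{-2})\}.
$$

4.2. *Avoiding an arbitrary path.* Fix $k$, the cells of Proposition 1 and $0<\delta\le h$. Let $G_r$ be the set of $k$-tuples of paths on $[0,1]$ that stay in $S_r$. Given $x\in S_\delta$, cells $Q_1,\ldots,Q_k$ and a path $\gamma$ starting at $x_i$, put $X^{(i)}=\gamma$ and define

$$
\zeta_i(\gamma)=P\big(\mathcal X\in G_r,\ X^{(j)}_1\in Q_j\text{ for all }j\ne i\big),
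$$

where the $X^{(j)}$, $j\ne i$, are independent with laws $P_{x_j}$.

THEOREM 3. *There are $r>0$ and $M<\infty$ such that $\int\zeta_i^{-2}\,dP_{x_i}\le M$ for all $x\in S_\delta$, all cells $Q_1,\ldots,Q_k$ and all $i$.*

We give each process many parallel routes to its destination. The path $\gamma$ obstructs at most one of them at a time. On some route, therefore, the detours cost only a small fraction of the energy of $\gamma$.

PROOF. Choose an integer $N$ and a number $\rho>0$ such that

$$
N\ge144kK/\lambda,\qquad\rho\le\kappa\delta/4,\qquad4kC\rho^2\le2\lambda(\delta/4)^2. \tag{4.2}
$$

*Step 1: Routes.* Given $x$ and the cells, choose $a_j\in D$ with $|a_j-x_j|<\rho/2$. These points are distinct. Choose distinct points $b_j\in Q_j$, different from all the $a_l$. Since $d\ge2$, the set $D$ remains polygonally connected when finitely many points are removed. Moving one point at a time, we obtain piecewise linear paths $g_j:[0,1]\to D$ with $g_j=a_j$ on $[0,1/2]$, $g_j(1)=b_j$, and $g_j(t)\ne g_l(t)$ for all $t$ and $j\ne l$.

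The same paths serve for all configurations near $x$. As $S_\delta$ is compact and there are finitely many cells, finitely many such systems of paths cover all cases. Hence there are uniform constants $V<\infty$ and $0<w\le\rho/2$ with

$$
|\dot g_j|\le V,\quad B(g_j(t),w)\subset D,\quad B(b_j,w)\subset Q_j,\quad|g_j(t)-g_l(t)|\ge3w\ \ (j\ne l). \tag{4.3}
$$

Choose $0<r\le w/24$ so small that $B(0,w/2)$ contains a set $\mathcal V$ of $N+2$ points at mutual distances at least $10r$. Now fix $\gamma$, and write

$$
\mathcal E=\mathcal E(\gamma^{[r]}),\qquad\sigma=\min\{\sigma_{\delta/4}(\gamma),\ \kappa^2\delta^2/16\}\in(0,1/2).
$$

*Step 2: Detours.* Fix $j\ne i$. For $v\in\mathcal V$ and $t\in[\sigma,1]$, put

$$
y_v(t)=g_j(t)+v-\gamma^{[r]}(t),\qquad I_v=\{t\in[\sigma,1]:|y_v(t)|<5r\}.
$$

The sets $I_v$ are disjoint, and $\dot y_v$ does not depend on $v$. At least $N$ of these sets contain neither $\sigma$ nor $1$. For one of them,

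$$
\int_{I_v}|\dot y_v|^2\,dt\le\frac{2(V^2+\mathcal E)}N. \tag{4.4}
$$

Since $y_v$ is piecewise linear, this $I_v$ is a finite union of open intervals. At the endpoints of each interval, $y_v$ lies on the sphere of radius $5r$. On each interval, replace $y_v$ by a shortest arc of that sphere with the same endpoints, traversed at constant speed. This is possible because $d\ge2$. Call the resulting path $\hat y$.

An arc is at most $\pi/2$ times as long as its chord. By the Cauchy–Schwarz inequality, its energy is therefore at most $(\pi/2)^2$ times that of the piece it replaces. Define

$$
f_j=\gamma^{[r]}+\hat y=g_j+v+(\hat y-y_v)\qquad\text{on }[\sigma,1].
$$

Then

$$
f_j(\sigma)=a_j+v,\qquad|f_j-\gamma^{[r]}|\ge5r,\qquad|f_j-g_j|\le w/2+10r. \tag{4.5}
$$

Using $1+\pi/2<3$ and (4.4), we also have

$$
\mathcal E(f_j)\le2V^2+18\int_{I_v}|\dot y_v|^2\,dt\le2V^2+\frac{36(V^2+\mathcal E)}N. \tag{4.6}
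$$

*Step 3: Following the detours.* Let $A_j$ be the event that

- $|X^{(j)}_t-x_j|<\delta/4$ for $t\le\sigma$;
- $X^{(j)}_\sigma\in B(f_j(\sigma),\kappa r/3)$;
- $|X^{(j)}_t-f_j(t)|<2r$ for $\sigma\le t\le1$.

Suppose that $A_j$ occurs for every $j\ne i$. Up to time $\sigma$, each of the $k$ paths is within $\delta/4$ of its starting point, so they are at least $\delta/2\ge r$ apart. After time $\sigma$, (4.1) and (4.5) place $X^{(j)}$ at distance at least $r$ from $\gamma$. Moreover, $B(f_j(t),2r)\subset B(g_j(t),w)$, because $12r\le w/2$. By (4.3), the paths $X^{(j)}$, $j\ne i$, are then at least $w\ge r$ apart, and each ends in its cell. Thus $\zeta_i(\gamma)\ge\prod_{j\ne i}P(A_j)$.

The ball $B(f_j(\sigma),\kappa r/3)$ lies in $B(a_j,w)\subset D\cap B(x_j,\rho)$. Apply Proposition 3(iii) with radius $\delta/4$, then the Markov property at $\sigma$, which is a fixed time given $\gamma$, and then Proposition 3(iv). With (4.6), this yields

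$$
P(A_j)\ge\theta\exp\{-C\rho^2/\sigma-36K\mathcal E/N\},
$$

where $\theta\in(0,1]$ does not depend on $\gamma$, $x$ or the cells.

*Step 4: Integration.* It follows that

$$
\zeta_i(\gamma)^{-2}\le\theta^{-2k}\exp(2kC\rho^2/\sigma)\,\exp(72kK\mathcal E/N).
$$

By (4.2), Proposition 3(i) with radius $\delta/4$, and Proposition 3(ii), both exponential factors have second moments under $P_{x_i}$ that are bounded uniformly in $x_i$. The Cauchy–Schwarz inequality completes the proof. □

4.3. *Assembling the updates.* We can now carry out the two steps of Section 2.2.

PROOF OF THEOREM 1. Take $c$ from Proposition 1, and take $r$ and $M$ from Theorem 3. By (2.2),

$$
q\equiv\inf_{y\in\bar D}\min_QP_y(X_1\in Q)>0.
$$

Given $x\in S_\delta$, draw $Q_1,\ldots,Q_k$ as in Proposition 1. Let $\mu_i$ be the law of the path on $[0,1]$ under $P_{x_i}(\,\cdot\mid X_1\in Q_i)$, so that $\mu_i\le q^{-1}P_{x_i}$. Take $G=G_\varepsilon$ with $\varepsilon\le r$.

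In the notation of Section 3.2, we have $z_i\ge\zeta_i$, and so $\int z_i^{-2}\,d\mu_i\le M/q$. By Proposition 2,

$$
\int(1-z_i)^2\,d\mu_i\le\mu(G^c)\le\frac{k^2C_\delta}{q^2\log(1/\varepsilon)}.
$$

The Cauchy–Schwarz inequality now gives

$$
U=\sum_i\int\frac{1-z_i}{z_i}\,d\mu_i\le k^2\Big\{\frac{MC_\delta}{q^3\log(1/\varepsilon)}\Big\}^{1/2}.
$$

Choose $\varepsilon$ so that the right-hand side is less than $1/(k-1)$. This choice is uniform over $x\in S_\delta$ and the cells. Draw the $k$ paths from (3.5).

These paths stay in $S_\varepsilon$ and end in $S_h\subset S_\delta$. Averaging over the cells, the $i$th path has law

$$
\sum_QP_{x_i}(X_1\in Q)\,P_{x_i}(\,\cdot\mid X_1\in Q)=P_{x_i}
$$

on $[0,1]$. The joint law is Borel in $x$, so the update can be repeated indefinitely with the same $\varepsilon$.

Given the joint history up to time $n$, the next segment of $X^{(i)}$ has the law prescribed by $P_{X^{(i)}_n}$. By successive conditioning, its entire future has that law. The concatenated paths therefore form a coupling with look-ahead 1 that satisfies (i) and (ii). □

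The proof gives no useful rate for $\varepsilon$ as $k$ grows. In particular, we do not know whether the spacing $k^{-1/d}$, which Theorem 1 attains at the times $n\tau$, can be maintained at all times.

## APPENDIX

A.1. *Proof of Proposition* 2. Let $J$ be the amount of time in $[0,2]$ during which $|X_t-Y_t|\le\varepsilon$. By the upper bound in (2.2), the density of $X_t-Y_t$ on $B(0,\delta/2)$ is at most a constant times $t^{-d/2}e^{-\delta^2/(8Ct)}$. This is bounded in $t$, so $\mathrm EJ\le C'_\delta\varepsilon^d$.

Suppose instead that the processes start from $x$ and $y$ with $|x-y|\le\varepsilon$, and let $\varepsilon^2\le t\le1$. Restrict to $X_t\in B(x,\sqrt t)$ and $Y_t\in B(X_t,\varepsilon)$. Both displacements are then at most $3\sqrt t$, so (2.1) and (2.2) give

$$
P(|X_t-Y_t|\le\varepsilon)\ge c'\varepsilon^dt^{-d/2}\ge c'\varepsilon^d/t.
$$

The pair $(X,Y)$ is Feller. Its strong Markov property at the first time $T$ with $|X_T-Y_T|\le\varepsilon$ gives

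$$
\mathrm EJ\ge P(T\le1)\cdot2c'\varepsilon^d\log(1/\varepsilon).
$$

Comparing the two bounds on $\mathrm EJ$ proves the result.

A.2. *Proof of Proposition* 3. (i) Put $\lambda=1/(32C)$. For $t\le1$, the strong Markov property at $\sigma_r$ and the upper bound in (2.2) give

$$
P_x(\sigma_r\le t)\le2\sup_{y\in\bar D,\ s\le t}P_y(|X_s-y|\ge r/2)\le K_0e^{-4\lambda r^2/t}, \tag{A.1}
$$

where $K_0$ depends only on $C$ and $d$. Hence $P_x(r^2/\sigma_r\ge u,\ \sigma_r\le1)\le K_0e^{-4\lambda u}$ for all $u>0$. Integration gives (i) for any $K\ge1+K_0$.

(ii) By (A.1), $\sup_y\mathrm E_ye^{-2\beta\sigma_r}\to0$ as $\beta\to\infty$. By (i) and the Cauchy–Schwarz inequality, we can choose $\beta=\beta(r)$ so that

$$
\sup_y\mathrm E_y[\exp(\lambda r^2/\sigma_r-\beta\sigma_r);\,\sigma_r\le1]\le\tfrac12.
$$

Let $\Delta_l=T_l-T_{l-1}$. On the event $\{T_n\le1<T_{n+1}\}$, the energy of $X^{[r]}$ is $\sum_{l\le n}r^2/\Delta_l$, and $\sum_{l\le n}\Delta_l\le1$. The contribution of this event to the expectation in (ii) is therefore at most

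$$
e^\beta\,\mathrm E_y\prod_{l\le n}\exp(\lambda r^2/\Delta_l-\beta\Delta_l)\mathbf 1_{\{\Delta_l\le1\}}\le e^\beta2^{-n},
$$

by the strong Markov property. Summing over $n\ge0$ proves (ii).

(iii) At time $\sigma_r$ the process is at distance at least $r/2$ from $A$. Thus

$$
P_x(\sigma_r\le t,\ X_t\in A)\le|A|\sup_{0<s\le t}Cs^{-d/2}e^{-r^2/(4Cs)}. \tag{A.2}
$$

If $\kappa^2\le1/(2Cd)$, the supremum is attained at $s=t$. On the other hand,

$$
P_x(X_t\in A)\ge C^{-1}|A|\,t^{-d/2}e^{-C\rho^2/t}. \tag{A.3}
$$

If also $\kappa<1/(2C)$, the ratio of the bound in (A.2) to the bound in (A.3) is at most

$$
C^2\exp\Big\{-\Big(\frac1{4C}-C\kappa^2\Big)\frac{r^2}t\Big\}\le C^2\exp\Big\{C-\frac1{4C\kappa^2}\Big\}.
$$

For small enough $\kappa$ this is at most $1/2$, and subtraction gives (iii).

(iv) Put $\ell=\kappa r/3$, and extend $f$ as a constant beyond time 1. Set $t_0=s$. Let $t_{n+1}$ be the smaller of $t_n+\ell^2$ and the first time after $t_n$ at which $|f(t)-f(t_n)|=\ell$. Stop at the first $t_n\ge1$, which exists because $f$ is Lipschitz. Write $\Delta_n=t_{n+1}-t_n$.

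For any $y\in B(f(t_n),\ell)$, the ball $B(f(t_{n+1}),\ell)$ lies in $D\cap B(y,3\ell)$. By (iii), the process started from $y$ stays within $r$ of $y$ for time $\Delta_n$, and ends in that ball, with probability at least

$$
(2C)^{-1}|B(0,1)|\,(\ell^2/\Delta_n)^{d/2}e^{-9C\ell^2/\Delta_n}\ge e^{-K_1\ell^2/\Delta_n}.
$$

Here we used $\ell^2/\Delta_n\ge1$, and $K_1$ depends only on $C$ and $d$. During such a step, the distance from $f$ is less than $r+2\ell\le2r$.

At most $\ell^{-2}+1$ steps have $\Delta_n=\ell^2$. On every other step $f$ moves a distance $\ell$, so $\ell^2/\Delta_n\le\int_{t_n}^{t_{n+1}}|\dot f|^2\,dt$. Hence

$$
\sum_n\ell^2/\Delta_n\le\mathcal E(f)+\ell^{-2}+1.
$$

Multiplying the step probabilities by the Markov property, and enlarging $K$, proves (iv).
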